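\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp resolvent bounds]{A short proof of sharp resolvent bounds for radial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof of Vodev's semiclassical resolvent estimates for radial potentials in $\mathbb{R}^d$, $d\ge 3$. One energy inequality treats all angular momenta, and it covers both short-range $L^\infty$ potentials and slowly decaying H\"older potentials. In every case it yields the bound $\exp\left(Ch^{-1}\right)$, which is stronger than the original bounds and is optimal in general.
\end{abstract}

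\maketitle

\section{Introduction and statement of results}

The purpose of this note is to simplify the proof of the resolvent bounds obtained by Vodev \cite{kn:V2} for the Schr\"odinger operator
$$P(h)=-h^2\Delta+V(r),\qquad r=|x|,$$
on $\mathbb{R}^d$, $d\ge 3$. Here $0<h\le 1$, $\Delta=\sum_j\partial_{x_j}^2$, and $V$ is bounded and real-valued. Fix $E>0$ and $s>1/2$. The bounds in question concern
$$g_s^\pm(h,\varepsilon):=\log\left\|(|x|+1)^{-s}(P(h)-E\pm i\varepsilon)^{-1}(|x|+1)^{-s}\right\|_{L^2(\mathbb{R}^d)\to L^2(\mathbb{R}^d)}$$
and are uniform in $0<\varepsilon<1$. Theorem 1.1 of \cite{kn:V2} states that, for small $h$,
\begin{equation}\label{eq:1.1}
g_s^\pm(h,\varepsilon)\le
\begin{cases}
Ch^{-4/3}&\mbox{if }|V|\lesssim (r+1)^{-\delta},\ \delta>2,\\
Ch^{-\frac{2\delta}{2\delta-1}}\left(\log(h^{-1})\right)^{\frac{\delta+1}{2\delta-1}}&\mbox{if }|V|\lesssim (r+1)^{-\delta},\ 1<\delta\le 2,\\
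Ch^{-2}&\mbox{if }|V|\lesssim (r+1)^{-1}(\log(r+2))^{-\rho},
\end{cases}
\end{equation}
where $\rho>1$. For potentials that need not be radial, the bound $Ch^{-4/3}\log(h^{-1})$ is due to Klopp and Vogel \cite{kn:KV} and Shapiro \cite{kn:S} in the case of compact support, and to Galkowski and Shapiro \cite{kn:GS} when $\delta>2$. The better bound
\begin{equation}\label{eq:1.2}
g_s^\pm(h,\varepsilon)\le Ch^{-1}
\end{equation}
is known for long-range potentials that are smooth \cite{kn:B} or Lipschitz in $r$ \cite{kn:D}, and for integrable potentials on the line \cite{kn:DS}.

Two later papers improve (\ref{eq:1.1}) under stronger decay assumptions. Datchev, Galkowski and Shapiro \cite{kn:DGS} proved (\ref{eq:1.2}) for compactly supported radial $V\in L^\infty$, $d\ge 2$, using WKB and Bessel asymptotics. They expected it to persist when $V$ decays sufficiently fast. Vodev \cite{kn:V3} gave a shorter proof of their bound for $d\ge 3$, relying on \cite[Proposition 3.1]{kn:V2}, and obtained the bound $Ch^{-\frac{\delta}{\delta-1}}(\log(h^{-1}))^{\frac{1}{\delta-1}}$ when $\delta>4$.

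We will obtain (\ref{eq:1.1}) by proving (\ref{eq:1.2}) in all three cases at once. Write $\mathbb{R}^+=(0,\infty)$.

\begin{Theorem} Let $d\ge 3$ and $V=V_L+V_S$, where $V_L$ and $V_S$ are bounded real-valued functions of $r$, $V_L$ is Lipschitz, and $\limsup_{r\to\infty}V_L(r)\le 0$. Suppose that
\begin{equation}\label{eq:1.3}
|V_S(r)|\le m(r),\qquad V_L'(r)\le m(r),
\end{equation}
for some bounded nonincreasing function $m\in L^1(\mathbb{R}^+)$. Then (\ref{eq:1.2}) holds for all $0<h\le 1$ and $0<\varepsilon<1$, with $C>0$ independent of $h$ and $\varepsilon$.
\end{Theorem}

Each majorant of $|V|$ in (\ref{eq:1.1}) is bounded, decreasing and integrable. Hence the case $V_L=0$ contains the whole of \cite[Theorem 1.1]{kn:V2}.

The second theorem of \cite{kn:V2} concerns bounded radial potentials such that $\limsup_{r\to\infty}V(r)\le 0$ and
\begin{equation}\label{eq:1.4}
|V(r+t)-V(r)|\le C_0t^\alpha(r+1)^{-\beta},\qquad r\ge 0,\quad 0<t\le 1,
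\end{equation}
where $0<\alpha<1$ and $1<\beta\le 3$. It gives bounds of the form $Ch^{-k}(\log(h^{-1}))^q$, with $k>1$ and $q\ge 0$ depending on $\alpha$ and $\beta$. For example, $k=4/(\alpha+3)$ and $q=0$ when $\beta=3$. All of them follow from the next consequence of Theorem 1.1.

\begin{Theorem} Let $d\ge 3$ and let $V$ be a bounded real-valued function of $r$ with $\limsup_{r\to\infty}V(r)\le 0$. If (\ref{eq:1.4}) holds with some $0<\alpha<1$ and $\beta>1$, then (\ref{eq:1.2}) holds for all $0<h\le 1$ and $0<\varepsilon<1$.
\end{Theorem}

\noindent
{\bf Remark 1.} The power of $h$ in (\ref{eq:1.2}) cannot be improved, even for smooth compactly supported radial potentials. See Datchev and Jin \cite{kn:DJ}, and also \cite{kn:DDZ}.

\noindent
{\bf Remark 2.} For $d\ge 3$, Theorem 1.1 confirms the expectation of \cite{kn:DGS} mentioned above. It says nothing about the optimal power of $h$ for non-radial potentials.

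\medskip

As in \cite{kn:V2}, we separate variables, which leads to half-line operators with potential $\nu^2r^{-2}+V$. The proofs in \cite{kn:V2}, \cite{kn:DGS}, \cite{kn:V3} then treat small and large $\nu$ by different methods. In \cite{kn:V2}, small $\nu$ is handled by gluing an elliptic estimate to an energy estimate with cutoffs. Large $\nu$ is handled by a Carleman estimate whose phase is optimized for each class of potentials.

We avoid this division by writing $V=V_0+U$, where $V_0$ satisfies the classical virial condition and $U$ is short-range and {\em nonnegative}. Then $a=E-V_0-\nu^2r^{-2}$ changes sign at most once, and $U$ contributes the term $2U\,{\rm Re}(u'\overline u)$ to the derivative of the energy $|hu'|^2+a|u|^2$. Where $a<0$, this term has the favorable sign, up to an error controlled by the right-hand side of the equation. Where $a>0$, Gronwall's argument removes it at the cost of a factor $\exp(h^{-1}\int Ua^{-1/2})$. Up to a constant, the integral is at most that of a radial majorant of $U$ along a straight line in $\mathbb{R}^d$, so it is bounded uniformly in $\nu$.

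Several ingredients come from earlier work. The energy method goes back to Kato \cite{kn:K} and, for semiclassical resolvent bounds, to Cardoso and Vodev \cite{kn:CV}; see also \cite{kn:D}. Exponential weights are used to absorb an integrable potential in \cite{kn:DS} and \cite[Proposition 3.1]{kn:V2}. Our passage from bounds on the energy to a weighted $L^2$ bound follows the proof of \cite[Proposition 3.2]{kn:V2}. Inequality (\ref{eq:3.6}) below is an inhomogeneous form of the monotonicity of the regular solution in the forbidden region, which is used in \cite{kn:DGS}. What we add is the splitting with $U\ge 0$, which makes this monotonicity usable in the energy inequality, and a weight that starts at the turning point. No result of the papers cited is needed in the proofs.

\section{Preliminaries}

This section contains two standard reductions (compare \cite{kn:D} and \cite[Section 2]{kn:V2}). Since $g_s^\pm$ is nonincreasing in $s$, we assume that $1/2<s\le 1$. From now on, constants denoted by $C$ or implicit in $\lesssim$ depend only on $E$, $s$ and the potential, with its given splitting and majorant. Pointwise inequalities are understood almost everywhere, and $b_\pm=\max\{\pm b,0\}$.

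\begin{lemma} If
\begin{equation}\label{eq:2.1}
\|(|x|+1)^{-s}f\|_{L^2(\mathbb{R}^d)}\le M\|(|x|+1)^{s}(P(h)-E\pm i\varepsilon)f\|_{L^2(\mathbb{R}^d)}
\end{equation}
for all $f\in C_0^\infty(\mathbb{R}^d)$, then $g_s^\pm(h,\varepsilon)\le\log M$.
\end{lemma}

{\it Proof.} By mollification, (\ref{eq:2.1}) holds for compactly supported $f\in H^2$. Let $f\in H^2$ be any function for which the right-hand side is finite, and let $\chi\in C_0^\infty(\mathbb{R}^d)$ equal $1$ on the unit ball. Since $s\le 1$,
$$\left\|(|x|+1)^s[\Delta,\chi(x/R)]f\right\|_{L^2}\le C_\chi\|f\|_{H^1(|x|\ge R)}\to 0\quad\mbox{as }R\to\infty.$$
So we may apply (\ref{eq:2.1}) to $\chi(x/R)f$ and pass to the limit. It remains to take $f=(P(h)-E\pm i\varepsilon)^{-1}(|x|+1)^{-s}f_0$ with $f_0\in L^2$.
\eproof

For $\nu\ge 0$ put
$$Q_\nu^\pm(h)=-h^2\partial_r^2+\nu^2r^{-2}+V(r)-E\pm i\varepsilon.$$
Call $u\in C^1([0,\infty))\cap C^2(\mathbb{R}^+)$ {\em admissible} if it vanishes for large $r$, $Q_\nu^\pm(h)u\in L^2(\mathbb{R}^+)$, and
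\begin{equation}\label{eq:2.2}
u(0)=0,\qquad \nu u(r)/r\to 0\quad\mbox{as }r\to 0.
\end{equation}
Below, $\|\cdot\|$ is the norm of $L^2(\mathbb{R}^+)$.

\begin{lemma} If
\begin{equation}\label{eq:2.3}
\|(r+1)^{-s}u\|\le M\|(r+1)^sQ_\nu^\pm(h)u\|
\end{equation}
for all $\nu\ge 0$ and all admissible $u$, then $g_s^\pm(h,\varepsilon)\le\log M$.
\end{lemma}

{\it Proof.} Take an orthonormal basis $(e_j)$ of $L^2(\mathbb{S}^{d-1})$ with $-\Delta_{\mathbb{S}^{d-1}}e_j=\lambda_je_j$. Given $f\in C_0^\infty(\mathbb{R}^d)$, set
$$u_j(r)=r^{\frac{d-1}{2}}\int_{\mathbb{S}^{d-1}}f(rw)\overline{e_j(w)}\,dw,\qquad \nu_j=h\sqrt{\lambda_j+\tfrac14(d-1)(d-3)}.$$
By the formula for $\Delta$ in polar coordinates, the $j$-th coefficient of $r^{\frac{d-1}{2}}(P(h)-E\pm i\varepsilon)f$ in this basis is $Q_{\nu_j}^\pm(h)u_j$. Each $u_j$ is admissible for $\nu=\nu_j$. Only the second condition in (\ref{eq:2.2}) for $d=3$ needs comment: in that case either $\nu_j=0$, or $e_j$ has mean zero and $u_j=O(r^2)$. Squaring (\ref{eq:2.3}) and summing over $j$ gives (\ref{eq:2.1}).
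\eproof

\section{Bounding $M$ for nonnegative perturbations}

The following proposition is the main step. We will see in Section 4 that it applies to all the potentials in Theorems 1.1 and 1.2.

\begin{prop} Let $V=V_0+U$, where $V_0$ is bounded and locally Lipschitz on $\mathbb{R}^+$, and suppose that
\begin{equation}\label{eq:3.1}
2V_0+rV_0'\le E,\qquad (V_0')_+\in L^1(\mathbb{R}^+),\qquad 0\le U\le m_1,
\end{equation}
with a bounded nonincreasing $m_1\in L^1(\mathbb{R}^+)$. Then (\ref{eq:2.3}) holds with $M=e^{C/h}$ for all $\nu\ge 0$ and all admissible $u$.
\end{prop}

{\it Proof.} We first construct the weight. Set $a(r)=E-V_0(r)-\nu^2r^{-2}$. By (\ref{eq:3.1}),
\begin{equation}\label{eq:3.2}
2a+ra'\ge E,
\end{equation}
that is, $(r^2a)'\ge Er$. Thus $r^2a$ increases strictly from $-\nu^2$ to $+\infty$ and vanishes at a single point $r_\nu\ge 0$. We have $a<0$ for $0<r<r_\nu$, and $r^2a\ge\frac E2(r^2-r_\nu^2)$ for $r>r_\nu$. The substitution $t=\sqrt{r^2-r_\nu^2}$, for which $m_1(r)\le m_1(t)$, gives
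\begin{equation}\label{eq:3.3}
\int_{r_\nu}^\infty\frac{U}{\sqrt a}\,dr\le\sqrt{\frac 2E}\int_{r_\nu}^\infty\frac{m_1(r)\,r\,dr}{\sqrt{r^2-r_\nu^2}}\le\sqrt{\frac 2E}\int_0^\infty m_1(t)\,dt.
\end{equation}
By (\ref{eq:3.2}) again, $a'$ can be negative only where $a>E/2$. Since $a'\ge -V_0'$, it follows that $(a')_-/a\le 2E^{-1}(V_0')_+$ for $r>r_\nu$. Define
$$\omega(r)=\begin{cases}0,& r\le r_\nu,\\[2pt] \dfrac{U}{h\sqrt a}+\dfrac{(a')_-}{a},& r>r_\nu,\end{cases}
\qquad\qquad \mu(r)=\exp\int_0^r\omega(\sigma)\,d\sigma.$$
We have shown that, uniformly in $\nu$,
\begin{equation}\label{eq:3.4}
1\le\mu\le e^{C/h}.
\end{equation}

Now let $u$ be admissible and put
$$v=Q_\nu^\pm(h)u,\qquad A=\int_0^\infty|v|\left(|u|+|hu'|\right)dr.$$
Then $h^2u''=(U-a\pm i\varepsilon)u-v$. Since $u(0)=0$, integration by parts yields
\begin{equation}\label{eq:3.5}
h^2u'(r)\overline{u(r)}=\int_0^r\left(|hu'|^2+(U-a\pm i\varepsilon)|u|^2-v\overline u\right).
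\end{equation}
On $(0,r_\nu)$ we have $U-a\ge 0$, so
\begin{equation}\label{eq:3.6}
h^2\,{\rm Re}(u'\overline u)\ge -A\qquad\mbox{for }0<r<r_\nu.
\end{equation}
For large $r$ the left-hand side of (\ref{eq:3.5}) vanishes. The imaginary part then gives $\varepsilon\|u\|^2\le A$. Since $U-a\ge V-E$, the real part gives $\|hu'\|^2\le(E+\|V\|_{L^\infty})\|u\|^2+A$. Hence
\begin{equation}\label{eq:3.7}
\varepsilon\left(\|u\|^2+\|hu'\|^2\right)\lesssim A.
\end{equation}

The energy $F=|hu'|^2+a|u|^2$ is locally Lipschitz on $\mathbb{R}^+$, and the equation for $u$ gives
$$F'=a'|u|^2+2U\,{\rm Re}(u'\overline u)+2\,{\rm Re}\left((\pm i\varepsilon u-v)\overline{u'}\right).$$
We claim that on the whole half-line
\begin{equation}\label{eq:3.8}
F'+\omega F\ge (a')_+|u|^2-\Phi,\qquad \Phi:=2h^{-2}AU+2(\varepsilon|u|+|v|)|u'|.
\end{equation}
For $r<r_\nu$ this follows from (\ref{eq:3.6}), because $\omega=0$, $a'>0$ and $U\ge 0$. For $r>r_\nu$ we have $F\ge 2h\sqrt a\,|u||u'|$ and $F\ge a|u|^2$. Therefore
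$$\omega F\ge 2U|u||u'|+(a')_-|u|^2,$$
and (\ref{eq:3.8}) follows again.

Set $B=\int_0^\infty\mu\Phi$. By (\ref{eq:3.4}), (\ref{eq:3.7}) and the integrability of $U$,
\begin{equation}\label{eq:3.9}
0\le B\lesssim h^{-2}e^{C/h}A.
\end{equation}
Multiply (\ref{eq:3.8}) by $\mu$, so that its left-hand side becomes $(\mu F)'$, and integrate over $(r,\infty)$. As $F$ vanishes for large $r$ and $\mu\ge 1$, we get
$$\mu(r)F(r)+\int_r^\infty(a')_+|u|^2\le B,\qquad r>0.$$
In particular, $F\le B$ everywhere. By (\ref{eq:2.2}), $F(r)\to|hu'(0)|^2\ge 0$ as $r\to 0$, so we also have $\int_0^\infty(a')_+|u|^2\le B$.

Finally, (\ref{eq:3.2}) implies
$$E|u|^2+2|hu'|^2\le 2F+ra'|u|^2\le 2B+r(a')_+|u|^2.$$
Since $2s>1$, the function $(r+1)^{-2s}$ is integrable and $r(r+1)^{-2s}\le 1$. Consequently,
$$X^2:=\int_0^\infty(r+1)^{-2s}\left(|u|^2+|hu'|^2\right)dr\lesssim B\lesssim h^{-2}e^{C/h}X\,\|(r+1)^sv\|,$$
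where the last step uses (\ref{eq:3.9}) and the Cauchy--Schwarz inequality for $A$. As $X$ is finite and $h\le 1$, this proves (\ref{eq:2.3}) with $M=e^{C/h}$ for a larger $C$.
\eproof

\section{Bounding $M$ for $L^\infty$ and H\"older potentials}

It remains to produce the splitting used in Proposition 3.1.

\begin{lemma} Every potential satisfying the hypotheses of Theorem 1.1 satisfies those of Proposition 3.1.
\end{lemma}

{\it Proof.} We have $rV_L'(r)\le rm(r)\le 2\int_{r/2}^rm$, and the last quantity is bounded and tends to $0$ as $r\to\infty$. Hence $2V_L+rV_L'$ is bounded above on $\mathbb{R}^+$ and is at most $E$ outside some interval $(0,R)$. After adding to $m$ a large multiple of the indicator function of $(0,R)$, we may assume that
\begin{equation}\label{eq:4.1}
2V_L+rV_L'\le E+2m.
\end{equation}
Set
$$\widetilde m(r)=2\int_0^1t\,m(tr)\,dt=\frac{2}{r^2}\int_0^r\sigma\,m(\sigma)\,d\sigma.$$
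The first expression shows that $\widetilde m$ is bounded and nonincreasing, that $\widetilde m\ge m$, and that $\|\widetilde m\|_{L^1}=2\|m\|_{L^1}$. The second shows that $\widetilde m$ is locally Lipschitz on $\mathbb{R}^+$ and that $2\widetilde m+r\widetilde m'=2m$. Take
$$V_0=V_L-\widetilde m,\qquad U=V_S+\widetilde m,\qquad m_1=2\widetilde m.$$
Then $2V_0+rV_0'\le E$ by (\ref{eq:4.1}), and $0\le U\le m_1$ by (\ref{eq:1.3}). Also $(V_0')_+\le m+|\widetilde m'|$, which is integrable because $\widetilde m$ is bounded and monotone.
\eproof

Lemma 4.1, Proposition 3.1 and Lemma 2.2 together prove Theorem 1.1.

\medskip

{\it Proof of Theorem 1.2.} We average the potential, as in \cite{kn:GS}, \cite{kn:V1}, \cite{kn:V2}. Here an interval of length one suffices. Put
$$V_L(r)=\int_0^1V(r+t)\,dt,\qquad V_S=V-V_L.$$
Then $V_L$ is bounded, $\limsup_{r\to\infty}V_L(r)\le 0$, and $V_L'(r)=V(r+1)-V(r)$. By (\ref{eq:1.4}), both $|V_L'|$ and $|V_S|$ are at most $m(r)=C_0(r+1)^{-\beta}$. Since $\beta>1$, Theorem 1.1 applies.
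\eproof

\end{document}
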